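\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Arg}{\operatorname{Arg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Entire functions with negative zeros]{An elementary proof of a theorem of Rippon and Stallard on entire functions with negative zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rippon and Stallard proved that, for a class of real entire functions with negative zeros which includes those of order less than $1/2$, all Fatou components are bounded and the escaping set is a spider's web. We give a short proof of their theorem. The winding of image curves is obtained by estimating the factors of the canonical product one at a time, and the dynamical conclusions all come from a single invariant family of curves. No potential theory, extremal length or theory of the fast escaping set is needed.
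\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with iterates $f^n$. We write $F(f)$ for its \emph{Fatou set}, where the iterates are locally a normal family, $J(f)=\C\setminus F(f)$ for its \emph{Julia set}, and
\[
I(f)=\{z: f^n(z)\to\infty \text{ as } n\to\infty\}
\]
for its \emph{escaping set}. All three sets are completely invariant, and $J(f)$ is not empty; see \cite{Ber} for the basic theory. We also put
\[
M(r)=\max_{|z|=r}|f(z)|\quad\text{and}\quad m(r)=\min_{|z|=r}|f(z)|.
\]

Baker's conjecture, which originates in \cite{Ba81}, asserts that the components of $F(f)$ are bounded if $f$ has order less than $1/2$. It is still open. Eremenko's conjecture \cite{E} asserts that the components of $I(f)$ are unbounded. It is false in general \cite{MRW}, but it holds when $I(f)$ is a spider's web. Following \cite{RS12}, a \emph{spider's web} is a connected set that contains the boundaries of an increasing sequence of bounded simply connected domains with union $\C$.

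The purpose of this paper is to give a simple proof of the following result of Rippon and Stallard \cite[Theorem~1.1]{RS13}.

\begin{theorem}\label{main}
Suppose that the transcendental entire function $f$ is given by
\begin{equation}\label{product}
f(z)=cz^{p_0}\prod_{n=1}^{\infty}\left(1+\frac{z}{a_n}\right)^{p_n},
\end{equation}
with $c\in\R\setminus\{0\}$, integers $p_n\ge 0$ and $0<a_1<a_2<\cdots$. Suppose also that there are $\alpha>1$ and $R_0>0$ such that, whenever $r\ge R_0$,
\begin{equation}\label{min}
m(\rho)\ge M(r)\quad\text{for some }\rho\in(r,r^\alpha).
\end{equation}
Then
\begin{itemize}
\item[(a)] every component of $F(f)$ is bounded;
\item[(b)] $I(f)$ is a spider's web, and in particular is connected;
\item[(c)] if no component of $F(f)$ is multiply connected, then $J(f)$ and $I(f)\cap J(f)$ are spiders' webs.
\end{itemize}
\end{theorem}

Condition \eqref{min} holds for all functions of order less than $1/2$; see \cite[Satz~1]{Ba58}.

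The central idea of \cite{RS13}, which we retain, is that the image of a long curve is either stretched radially or wound round the origin. The winding is obtained there from the Milloux--Schmidt inequality and the convexity of integral means of subharmonic functions. Nicks, Rippon and Stallard \cite{NRS18} later proved a winding theorem that allows zeros of both signs, by means of extremal length and an estimate of Beurling. They deduced Baker's conjecture for real functions with only real zeros and, in \cite{NRS21}, extended part~(b) to such functions of finite order for which $m^n(r)\to\infty$ for some $r$. In each of these papers an induction produces stretched curves, with an exponent that has to be controlled from step to step. Winding breaks off the induction and needs a separate argument, which for part~(b) uses unbounded components of the fast escaping set.

We simplify both halves of this scheme. First, the winding follows from three elementary inequalities, each obtained by summing over the factors of \eqref{product}. Secondly, we regard a curve that joins the positive and negative real axes as just another kind of long curve, and we measure radial length by one fixed function. The image of a long curve then always contains a long curve further out. So the induction never breaks off, and it produces escaping points, and escaping points in $J(f)$, directly. Besides Montel's theorem and standard plane topology, the only result we quote in the proof is Baker's theorem on multiply connected Fatou components.

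\medskip
{\it Remark.}\; Our estimates use the fact that the zeros lie on a ray, and we do not recover the more general theorems of \cite{NRS18,NRS21}. We do recover the quantitative form of Theorem~\ref{main} given in \cite{RS13}; see the end of Section~5.
\medskip

In Section~2 we state three theorems, on winding, on the invariant family of curves and on the escaping points that these curves contain, and we deduce the second from the first. The first is proved in Section~3. Section~4 contains two general lemmas, and Section~5 contains the proofs of the third theorem and of Theorem~\ref{main}.

\section{Methodology}

From now on $f$ satisfies the hypotheses of Theorem~\ref{main}. We write $C(r)=\{z:|z|=r\}$ and $D(r)=\{z:|z|<r\}$. Curves are parametrised by compact intervals, and a subcurve is a restriction to a closed subinterval.

List the zeros of $f$, with multiplicity, as $-b_1,-b_2,\ldots$, where $0\le b_1\le b_2\le\cdots$. There are infinitely many, and $\sum_{b_j>0}1/b_j<\infty$ because the product converges. From \eqref{product} we have $f(\overline z)=\overline{f(z)}$ and
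\begin{equation}\label{basic}
M(r)=|f(r)|,\quad m(r)=|f(-r)|,\quad |f(z)|\ge M(\Re z)\;\text{ if }\Re z>0.
\end{equation}
We measure growth and winding by the two sums
\[
\nu(r)=\sum_j\frac{r}{r+b_j}=\frac{d\log M(r)}{d\log r}
\quad\text{and}\quad
v(z)=\sum_j|\Arg(z+b_j)|,
\]
where $\Arg$ is the principal argument.

The function $\nu$ increases to $\infty$, so $\log M(r)/\log r\to\infty$. The derivative of this quotient has the sign of $\nu(r)\log r-\log M(r)$, which increases for $r>1$ and so must eventually be positive. This gives the familiar inequality
\begin{equation}\label{Had}
M(r^k)\ge M(r)^k,\quad\text{for all large $r$ and all }k\ge1.
\end{equation}

The function $v$ is defined and continuous away from the zeros of $f$. It satisfies $v(\overline z)=v(z)$, and it is an argument of $f(z)/c$ when $\Im z\ge0$. Thus $f(z)/c$ is real, with sign $(-1)^k$, wherever $v(z)=k\pi$. It follows that if $f\neq0$ on a curve $\gamma$ and $v$ varies by at least $2\pi$ on $\gamma$, then $f(\gamma)$ meets both the positive and the negative real axis.

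The first theorem is our substitute for \cite[Theorem~2.1]{RS13} and \cite[Theorem~2.1]{NRS18}. The width of the annulus is of the same order as in the latter.

\begin{theorem}\label{winding}
There are constants $K>1$ and $t_0\ge e$ with the following property. Let $T>t\ge t_0$ and $\log(T/t)\ge K\sqrt{\log T}$. If a curve $\gamma$ meets $C(t)$ and $C(T)$, and
\[
1\le|f(z)|\le M(t),\quad\text{for }z\in\gamma,
\]
then $v$ varies by at least $2\pi$ on $\gamma$.
\end{theorem}

We now introduce the family of curves. For $r>1$ put
\[
\ell(r)=\alpha+(\log r)^{-1/3}\quad\text{and}\quad \phi(r)=r^{\ell(r)}.
\]
Since $\log\phi(r)=\alpha\log r+(\log r)^{2/3}$, the function $\phi$ is an increasing homeomorphism of $(1,\infty)$. Let $L=\alpha+1$ and $\mu(r)=M(r)^{1/L}$, and note that $r^\alpha<\phi(r)\le r^L$ for $r\ge e$. Fix $R>\max\{R_0,t_0,b_2\}$ so large that $D(R)$ meets $J(f)$ and, for $r\ge R$, we have \eqref{Had} and
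\begin{equation}\label{Rsize}
\mu(r)\ge r^8,\qquad \tfrac12(\log r)^{2/3}\ge K\sqrt{L\log r}.
\end{equation}
For $r\ge R$, an \emph{$r$-crossing} is a curve in $\{z:|z|\ge r\}$ that is either
\begin{itemize}
\item \emph{radial}: it meets both $C(r)$ and $C(\phi(r))$, or
\item \emph{angular}: it meets both the positive and the negative real axis.
\end{itemize}
A \emph{crossing} is an $r$-crossing for some $r\ge R$. Any curve that meets $C(r)$ and $C(\phi(r))$ has a subcurve that is a radial $r$-crossing.

\begin{theorem}\label{invariance}
Every $r$-crossing $\gamma$ has a subcurve whose image under $f$ is an $s$-crossing for some $s\ge\mu(r)$.
\end{theorem}

\begin{proof}
We have $\max_\gamma|f|\ge M(r)$. This follows from \eqref{min} if $\gamma$ is radial, and from \eqref{basic} if $\gamma$ is angular. Define $s$ by
\[
\phi(s)=\max_\gamma|f|.
\]
Then $s\ge\mu(r)$, because $\phi(\mu(r))\le\mu(r)^L=M(r)$. If $\min_\gamma|f|\le s$, then the image of some subcurve is a radial $s$-crossing. So suppose that $|f|>s$ on $\gamma$. We show that $v$ varies by at least $2\pi$ on $\gamma$, so that $f(\gamma)$ is an angular $s$-crossing.

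If $\gamma$ is angular, this is immediate: $v=0$ on the positive real axis, and $v\ge2\pi$ where $\gamma$ meets the negative real axis, since $r>b_2$.

If $\gamma$ is radial, then it meets $C(r)$, so $s<M(r)$. Put
\[
t=r^{\ell(M(r))}\quad\text{and}\quad T=r^{\ell(r)}=\phi(r).
\]
Then $r<t<T$, so $\gamma$ meets $C(t)$ and $C(T)$. By \eqref{Had}, on $\gamma$ we have
\[
1<|f|\le\phi(s)<\phi(M(r))=M(r)^{\ell(M(r))}\le M(t).
\]
Also, by \eqref{Rsize}, we have $\log M(r)\ge8\log r$ and hence
\[
\log(T/t)=\big(\ell(r)-\ell(M(r))\big)\log r\ge\tfrac12(\log r)^{2/3}\ge K\sqrt{\log T}.
\]
So Theorem~\ref{winding} applies.
\end{proof}

The third theorem, which implies Theorem~\ref{main}, concerns the set
\[
Q=\{z:|f^n(z)|\ge\mu^n(R)\text{ for }n=0,1,2,\ldots\}.
\]
This set is closed, and $Q\subset I(f)$ by \eqref{Rsize}.

\begin{theorem}\label{meets}
Every crossing meets $Q$. If no component of $F(f)$ is multiply connected, then every crossing meets $Q\cap J(f)$.
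\end{theorem}

\section{Proof of Theorem~\ref{winding}}

We compare $v$ with $\nu$ at the two ends of the curve, and show that $\nu$ grows substantially in between. The first lemma deals with the inner end.

\begin{lemma}\label{inner}
If $|z|=t>0$ and $f(z)\ne0$, then $v(z)\le2\pi\nu(t)$.
\end{lemma}

\begin{proof}
The term $|\Arg(z+b_j)|$ is at most $\pi$ if $b_j\le t$, and at most $\arcsin(t/b_j)\le\pi t/(2b_j)$ if $b_j>t$. In both cases it is at most $2\pi t/(t+b_j)$.
\end{proof}

The second lemma is a crude form of the classical principle that a small minimum modulus forces growth. Integrating factor by factor, as we do here, is a standard device in the $\cos\pi\rho$ theory.

\begin{lemma}\label{growth}
There is an absolute constant $A\ge1$ such that, if $0<t<T$ and $m(r)\le M(t)$ for $t\le r\le T$, then
\[
\nu(t)\log^2(T/t)\le A\,\nu(T).
\]
\end{lemma}

\begin{proof}
The positive function $h(x)=x^{-1}\log|(1+x)/(1-x)|$ is bounded near $0$ and integrable over $(0,\infty)$. So we can choose $A\ge1$ such that
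\[
\int_0^u h(x)\,dx\le\frac A2\cdot\frac{u}{1+u},\quad\text{for }u>0.
\]
For $t\le r\le T$ we have, since $\nu$ is increasing,
\[
\nu(t)\log\frac rt\le\log\frac{M(r)}{M(t)}\le\log\frac{M(r)}{m(r)}=\sum_{b_j>0}\log\left|\frac{b_j+r}{b_j-r}\right|.
\]
Integrating over $[t,T]$ with respect to $dr/r$ gives
\[
\tfrac12\nu(t)\log^2(T/t)\le\sum_{b_j>0}\int_0^{T/b_j}h(x)\,dx\le\frac A2\,\nu(T).\qedhere
\]
\end{proof}

The third lemma deals with the outer end. Away from the positive real axis, each zero that contributes to $\nu(T)$ must either increase the argument of $f$ or decrease its modulus.

\begin{lemma}\label{outer}
For all large $T$, if $|z|=T$, $\Re z\le T/2$ and $|f(z)|\ge1$, then
\[
\nu(T)\le6\,v(z)\log T.
\]
\end{lemma}

\begin{proof}
By symmetry we may take $z=x+iy$ with $y\ge0$. Then $\pi/3\le\Arg z\le\pi$, so $T\le2y-x$. Let $N$ be the number of $j$ with $b_j\le T$, and let $\sigma=\sum_{b_j>T}1/b_j$.

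If $b_j\le T$, then $\Arg(z+b_j)\ge\frac12\Arg z>\frac12$. If $b_j>T$, then $\Arg(z+b_j)\ge y/|z+b_j|\ge y/(2b_j)$. Hence
\begin{equation}\label{argbound}
N+y\sigma\le2v(z).
\end{equation}
Each of the $N$ linear factors of \eqref{product} with $b_j\le T$ has modulus at most $(1+1/a_1)T$ at $z$. So, for large $T$, their product with $c$ has modulus at most $T^{2N}$. For $b_j>T$ we have
\[
|1+z/b_j|\le1+(x+y)/b_j\le\exp\big((x+y)/b_j\big).
\]
Hence
\begin{equation}\label{modbound}
0\le\log|f(z)|\le2N\log T+(x+y)\sigma.
\end{equation}
By \eqref{modbound}, $T\sigma\le(2y-x)\sigma\le2N\log T+3y\sigma$. Therefore, by \eqref{argbound},
\[
\nu(T)\le N+T\sigma\le3(N+y\sigma)\log T\le6\,v(z)\log T.\qedhere
\]
\end{proof}

To prove Theorem~\ref{winding}, let $K=\sqrt{24\pi A}$, and take $t_0\ge e$ so large that $\nu(t_0)\ge1$ and Lemma~\ref{outer} holds for $T\ge t_0$. Choose $z_1\in\gamma\cap C(t)$ and $z_2\in\gamma\cap C(T)$. Since $|f(z_2)|\le M(t)$ and $\log(T/t)>1$, it follows from \eqref{basic} that $\Re z_2\le t\le T/2$. Also $m(r)\le M(t)$ for $t\le r\le T$, because $\gamma$ meets $C(r)$. Lemmas~\ref{outer}, \ref{growth} and~\ref{inner}, in that order, now give
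\[
v(z_2)\ge\frac{\nu(T)}{6\log T}\ge\frac{\nu(t)\log^2(T/t)}{6A\log T}\ge4\pi\nu(t)\ge v(z_1)+2\pi.
\]
This proves Theorem~\ref{winding}.

\section{Preliminary results for the proof of Theorem~\ref{main}}

The two lemmas in this section do not depend on the special form of $f$. The first is due to Baker \cite[Theorem~3.1]{Ba84}.

\begin{lemma}\label{Baker}
If a transcendental entire function has a multiply connected Fatou component, then all its Fatou components are bounded.
\end{lemma}

The second is a criterion for a spider's web. Related criteria are given in \cite[Lemma~4.5]{RS13} and \cite[Theorem~1.5]{Six}. Here the crossings allow a direct proof. For a bounded domain $H$, let $\widetilde H$ denote the union of $H$ and its bounded complementary components. Recall that $\widetilde H$ is a bounded simply connected domain and that $\partial\widetilde H$ is a connected subset of $\partial H$.

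\begin{lemma}\label{web}
Let $Y$ be either $I(f)$ or $I(f)\cap J(f)$. If $Y$ contains a closed set $X\subset\C$ that meets every crossing, then $Y$ is a spider's web.
\end{lemma}

\begin{proof}
For each integer $k>R$, let $H_k$ be the component containing $0$ of the open set $D(k)\cup(\C\setminus X)$. Then $H_k$ contains no radial $k$-crossing, so it is bounded, and $\partial H_k\subset X$. The domains $G_k=\widetilde{H_k}$ increase with $k$, contain $D(k)$, and have connected boundaries lying in $X$. It remains to prove that $Y$ is connected.

If it is not, then $Y$ is covered by two disjoint open sets, each of which meets $Y$. From each of them choose a component that meets $Y$. These two domains cannot both be unbounded, for then both would meet the connected set $\partial G_k\subset Y$ for large $k$. So we obtain a bounded domain $V$ that contains a point $z_0\in Y$ and satisfies $\partial V\cap Y=\emptyset$. Each $V_n=f^n(V)$ is a bounded domain with $\partial V_n\subset f^n(\partial V)$. Hence $\partial V_n\cap Y=\emptyset$, by the complete invariance of $Y$.

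We claim that $V_n\cap\partial G_k=\emptyset$ for all $n$ and $k$. Otherwise the connected set $\partial G_k$, which avoids $\partial V_n$, lies in $V_n$, and so $D(k)\subset\widetilde{V_n}$. Then $\partial\widetilde{V_n}$ is a connected subset of the open set $\{z:|z|>R\}\setminus X$, and it meets both the positive and the negative real axis. This open set therefore contains an angular crossing, contrary to the hypothesis on $X$.

By the claim, $V_n$ lies outside $G_k$ whenever $f^n(z_0)$ does. Since $z_0\in I(f)$, it follows that $f^n\to\infty$ uniformly on $V$, and hence on $\overline V$. Thus $\partial V\subset I(f)$ and $z_0\in F(f)$. The first conclusion is impossible if $Y=I(f)$, and the second if $Y=I(f)\cap J(f)$.
\end{proof}

\section{Proofs of Theorems~\ref{meets} and~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{meets}]
Let $\gamma$ be a crossing. Repeated use of Theorem~\ref{invariance} gives subcurves $\gamma=\gamma_0\supset\gamma_1\supset\cdots$ such that
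\begin{equation}\label{nested}
f^n(\gamma_n)\text{ is an $r_n$-crossing, where }r_n\ge\mu^n(R).
\end{equation}
The set $\bigcap_n\gamma_n$ is not empty and lies in $Q$. This proves the first statement.

Now suppose that no Fatou component is multiply connected. It is enough to show that every crossing meets $J(f)$. Indeed, the nested compact sets $\gamma_n\cap J(f)$ are then non-empty, by \eqref{nested} and the complete invariance of $J(f)$, and their intersection lies in $Q\cap J(f)$. Fix $p\in J(f)\cap D(R)$.

Suppose that an angular crossing lies in $F(f)$. Follow it from the positive to the negative real axis, and return along its mirror image, which also lies in $F(f)$ because $f(\overline z)=\overline{f(z)}$. Along the two halves the argument changes by the same odd multiple of $\pi$. We obtain a closed curve in $F(f)\setminus D(R)$ with non-zero winding number about $0$, and hence about $p$. This is impossible in a simply connected Fatou component. So every angular crossing meets $J(f)$, and in particular $C(r)$ does for each $r\ge R$.

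Finally, suppose that some crossing $\gamma$ lies in a Fatou component $U$. Then the crossings in \eqref{nested} lie in $F(f)$, so they are all radial. We use a normal families version of the standard distortion estimate \cite[Lemma~7]{Ber}. Choose $w_n\in J(f)\cap C(r_n)$. The functions
\[
g_n=\frac{f^n-p}{w_n-p}
\]
omit $0$ and $1$ in $U$. By Montel's theorem, a subsequence converges uniformly on $\gamma$, either to a holomorphic function or to $\infty$. Neither can happen, since
\[
\min_\gamma|g_n|\le\frac{r_n+|p|}{r_n-|p|}\to1
\quad\text{and}\quad
\max_\gamma|g_n|\ge\frac{r_n^\alpha-|p|}{r_n+|p|}\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part~(b) follows from Theorem~\ref{meets} and Lemma~\ref{web}, with $X=Q$.

If $f$ has a multiply connected Fatou component, then part~(a) is Lemma~\ref{Baker}. So suppose that it has none. An unbounded Fatou component would contain a radial crossing, contrary to Theorem~\ref{meets}. This proves part~(a).

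Theorem~\ref{meets} and Lemma~\ref{web}, with $X=Q\cap J(f)$, show that $I(f)\cap J(f)$ is a spider's web. This set is infinite and completely invariant, so it is dense in $J(f)$ by Montel's theorem. Hence $J(f)$ is connected, and so it too is a spider's web. This proves part~(c).
\end{proof}

{\it Remark.}\; The refinements of Theorem~\ref{main} in \cite[Theorem~2.3]{RS13}, where $Q$ is denoted by $Q_{1/L,R}(f)$, also follow. By Theorem~\ref{meets}, no component of $\C\setminus Q$ meets both $C(r)$ and $C(r^L)$ with $r\ge R$. Nor does any simply connected Fatou component $U$. For the argument above needs only that the Fatou components containing the sets $f^n(U)$ are simply connected, and this is so by Lemma~\ref{Baker} and the Riemann--Hurwitz formula.

Moreover, $Q$ itself contains a spider's web, and under the hypothesis of part~(c) so does $Q\cap J(f)$. Indeed, $Q$ contains the set $A_R(f)=\{z:|f^n(z)|\ge M^n(R)\text{ for }n\in\N\}$. This has an unbounded component, as does $A_R(f)\cap J(f)$ under that hypothesis \cite{RS12}. It suffices to add to such a component the boundaries $\partial G_k$ from Lemma~\ref{web}, for all large $k$.

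\end{document}
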